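# Full counting statistics of charge and heat for junctions of semi-infinite quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Luttinger liquids, prepared at different temperatures and potentials and joined for a time $t$ by a conformal junction that both reflects and transmits. Gawędzki and Tauber computed the joint full counting statistics (FCS) of charge and heat for wires of length $L=t/2$. They expected the same long-time rate to arise when $L\to\infty$ is taken first. We prove this for every local, linear, finite-energy way of switching the junction on and off, and for all real counting fields. The thermodynamic limit of the generating function is expressed by a Fredholm determinant. Its logarithm equals $tf+g_{\rm on}+g_{\rm off}$ up to an exponentially small error, and $f$ does not depend on the switching. We deduce a central limit theorem and, when every pair of wires is coupled, a large deviation principle on the overwhelmingly probable event that the switching work is $o(t)$. That restriction cannot be removed.

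## 1 Introduction

At low energies, a junction of quantum wires is described by a conformal boundary condition in the product of the bulk theories. For purely transmitting junctions, the long-time statistics of energy and charge transfers were found by Bernard and Doyon [2,3], see also [4]. A rigorous treatment of the energy transfers, with the thermodynamic limit preceding the long-time limit, was given by Gawędzki and Kozlowski [5,6]. It uses a smooth temperature profile in a homogeneous theory and conformal welding, and does not allow for reflection.

With reflection, the steady state of bosonized wires was constructed in [7], and the transmission coefficients of general interfaces are studied in [8,9]. The FCS was considered by Gawędzki and Tauber [1]. For charge alone they treated arbitrary $L$ and $t$. For heat, and for charge and heat jointly, they treated $t=2L$, where each mode is scattered exactly once and different frequencies decouple. The case of semi-infinite wires was left as a conjecture in [1, Sec. 10.3].

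Bosonic formulae of the Levitov–Lesovik type are also known from mode counting [10] and from Green function calculations for harmonic junctions [11,12]. The rigorous two-time measurement theory of [13] concerns bounded couplings and excludes bosonic reservoirs.

The aim of this paper is to settle the case of semi-infinite wires. Let $F_t$ be the joint generating function of the $N$ energy transfers and the $N$ charge transfers at $L=\infty$. We show that it exists, compute it, and prove that

$$\ln F_t=t\,f+g_{\rm on}+g_{\rm off}+O(e^{-ct}).\tag{1.1}$$

Here $f$ is the function found in [1], while $g_{\rm on}$ and $g_{\rm off}$ depend only on how the wires are connected and disconnected, respectively. The result holds for any orthogonal scattering matrix, including those that break time reversal, and requires no smallness of the real counting fields. The idea is to view $F_t$ as an overlap of two Gaussian states. This supplies a positivity that controls all the inverse operators uniformly in $t$.

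Sec. 2 describes the model and the switching. Sec. 3 performs the thermodynamic limit, and Sec. 4 proves (1.1). Sec. 5 derives the consequences for fluctuations and large deviations. Sec. 6 specializes to two wires, and Sec. 7 lists what remains open. Two operator estimates are proved in Appendices A and B.

## 2 Bosonic model of the junction

### 2.1 Currents, charge and energy

We use the model of [1]. The currents of a disconnected wire unfold into one chiral field on a circle of length $\ell=2L$. Let $r_i$ be the compactification radius of wire $i$, and put $\kappa_i=r_i/(2\sqrt\pi)$. Let $\kappa_ij_i(x)$ be the current that reaches the junction at time $x$. With $k\in\frac{2\pi}\ell\mathbb Z$ and canonical annihilators $\alpha_{ki}$,

$$j_i(x)=\frac{p_i}\ell+\sum_{k>0}\sqrt{\frac k\ell}\big(\alpha_{ki}e^{-ikx}+\alpha_{ki}^\dagger e^{ikx}\big),\qquad H_i=\frac{p_i^2}{2\ell}+\sum_{k>0}k\,\alpha_{ki}^\dagger\alpha_{ki}.\tag{2.1}$$

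The charges $Q_i=\kappa_ip_i$ take all integer values.

We write $\langle\varphi,\psi\rangle=\int\varphi\cdot\psi$ for the bilinear pairing of vector-valued functions, $\top$ for the corresponding transposition, and $j(\varphi)=\langle j,\varphi\rangle$. Then

$$[j(\varphi),j(\psi)]=i\sigma(\varphi,\psi),\qquad\sigma(\varphi,\psi)=\langle\varphi,\psi'\rangle .$$

The initial density matrix is proportional to $e^{-\beta\cdot H+h\cdot p}$, where $h_i=\beta_im_i$, $m_i=\kappa_iV_i$, and $V_i$ are the potentials. Vectors that multiply other objects are understood as diagonal matrices. The symmetrized thermal covariance of the currents at inverse temperatures $a$ is the Fourier multiplier $\Gamma_a$ with symbol

$$\gamma_a(k)=\frac k2\coth\frac{ak}2 .\tag{2.2}$$

While the junction is on, the outgoing current is $Oj$, with $O$ a real orthogonal matrix. The scattering matrix of [1] is $S=rOr^{-1}$. There $O$ is symmetric, and $O\kappa=\kappa$ expresses charge conservation. We need neither property.

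### 2.2 Switching

We write the outgoing current as $\tilde j(\varphi)=j(T_t\varphi)$. For the instantaneous connection of [1], $T_t$ multiplies by $O^\top$ on $[0,t]$ and by $1$ elsewhere. If $t<2L$, then $T_t\varphi$ is in general discontinuous and $\tilde j(\varphi)$ has infinite variance. This is the divergence that required a cutoff in [1, Sec. 10.2]. Some regularization is therefore necessary, and we shall allow a whole class of them.

Fix a switching time $\delta>0$. Let $\chi$ be a smooth step from $0$ to $1$, with $\chi'$ compactly supported in $(-\delta,\delta)$ and $\chi(x)+\chi(-x)=1$. Put $\chi_t(x)=\chi(x)+\chi(t-x)-1$, so that $\int\chi_t=t$. Let $\tau_t$ be the translation by $t$. Throughout, $t\ge10\delta$.

A *switching* is a family

$$T_t=1+\chi_t(O^\top-1)+B_{\rm on}+\tau_tB_{\rm off}\tau_{-t}.\tag{2.3}$$

Here $B_{\rm on},B_{\rm off}$ are real operators with distribution kernels compactly supported in $(-\delta,\delta)^2$. They and their transposes act continuously on smooth functions. We impose two conditions:

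- **(S1)** $\sigma(T_t\varphi,T_t\psi)=\sigma(\varphi,\psi)$.
- **(S2)** $T_t^\top|D|T_t-|D|$ has a smooth kernel, where $|D|$ has symbol $|k|$.

The first says that $\tilde j$ is canonical. The second says that it has the short-distance singularity of the vacuum, so that switching costs finite energy.

We do not ask $T_t$ to be onto: the missing modes remain in the switch. This is unavoidable if charge is to be transferred. Indeed, the image of a constant is $\sigma$-orthogonal to the range of $T_t$, so a surjective $T_t$ would fix the constants.

### 2.3 Existence of switchings

Let $\eta=\delta/4$, and let $\theta$ increase smoothly from $0$ on $x\le0$ to $\pi/2$ on $x\ge\eta$. The functions

$$c_1=\cos\theta(x),\qquad c_2=\sin\theta(x)\cos\theta(x-t),\qquad c_3=\sin\theta(x-t)$$

satisfy $\sum c_n^2=1$. Take an increasing diffeomorphism $\vartheta$ with $\vartheta(x)\le x$, with $\vartheta(x)=x$ for $x\le-2\eta$, and with $\vartheta(\eta)=-\eta$. Set $\vartheta_1=\vartheta$, $\vartheta_2(x)=t+\vartheta(x-t)$, $\vartheta_3(x)=x$, and

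$$\hat T\varphi=\sum_{n=1}^3O_n^\top\,(c_n\varphi)\circ\vartheta_n^{-1},\qquad(O_1,O_2,O_3)=(1,O,1).$$

The old channel is thus delayed and faded out while the new one is faded in. The outgoing current depends only on the past.

The three terms have supports separated by gaps of length $\eta$. Changing variables gives

$$\sigma(\hat T\varphi,\hat T\psi)=\sum_n\int c_n\varphi\cdot(c_n\psi)'=\sigma(\varphi,\psi),$$

which is (S1). For (S2), recall that

$$\langle\varphi,|D|\psi\rangle=-\frac1\pi\iint\varphi'(x)\cdot\psi'(y)\ln|x-y|\,dx\,dy .$$

The cross terms in $\hat T^\top|D|\hat T$ are smooth because of the gaps, and a diffeomorphism changes $\ln|x-y|$ by a smooth function. Hence $\hat T^\top|D|\hat T=\sum c_n|D|c_n$ modulo smooth kernels. Finally, $\sum c_n(x)c_n(y)=1-\frac12\sum(c_n(x)-c_n(y))^2$, and the double zero cancels the singularity $(x-y)^{-2}$ of $|D|$.

So $\hat T$ is a switching for any $O$. With $P$ the orthogonal projector on $\ker(O-1)$, so is $P+(1-P)\hat T$. The latter conserves the total charge exactly when $O\kappa=\kappa$.

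### 2.4 Measurement protocol

For $\ell>t+4\delta$, the operator $T_t$ acts on the circle. Expanding $\tilde j$ as in (2.1) defines canonical modes $\tilde\alpha_{ki},\tilde p_i$ and commuting energies $\tilde H_i$. We check in Sec. 3 that these energies are finite.

One measures first $(H,p)$ and then $(\tilde H,\tilde p)$. The differences $(\Delta e,\Delta p)$ have a law $\mathbb P_{t,L}$. As in [1], the charge transfers $\Delta q_i=\kappa_i\Delta p_i$ are not rounded to integers. With

$$a=\beta-b,$$

the generating function is

$$F_{t,L}(b,u)=\mathbb E\,e^{-b\cdot\Delta e+u\cdot\Delta p}=\frac{{\rm tr}\big(e^{-a\cdot H+(h-u)\cdot p}\,e^{-b\cdot\tilde H+u\cdot\tilde p}\big)}{{\rm tr}\,e^{-\beta\cdot H+h\cdot p}}.\tag{2.4}$$

The real counting fields $\lambda,\nu$ of [1] correspond to $b=-i\lambda$, $u=i\kappa\nu$. All of them lie in

$$\mathcal T=\{(b,u)\in\mathbb C^N\times\mathbb C^N:\ 0\le{\rm Re}\,b_i<\beta_i\ \text{ for all } i\}.$$

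All estimates below are uniform on compact subsets of $\mathcal T$. The positive constants $c,C$ may change from line to line.

## 3 Thermodynamic limit

### 3.1 Operators on the line

Let $M=(\Gamma_a+\Gamma_b)^{-1}$. Its symbol

$$M(k)=\frac{2\sinh(ak/2)\sinh(bk/2)}{k\sinh(\beta k/2)}\tag{3.1}$$

has no poles in $b$. On all of $\mathcal T$ it is analytic and $O((1+|k|)^{-1})$ in a strip around the real $k$-axis.

Besides $T_t$, consider the operators with one end or none:

$$T_{\rm on}=1+\chi(O^\top-1)+B_{\rm on},\qquad T_{\rm off}=1+\chi(t-\cdot)(O^\top-1)+\tau_tB_{\rm off}\tau_{-t},\qquad T_\infty=O^\top .$$

For each of the four labels put

$$E_\bullet=T_\bullet^\top\Gamma_aT_\bullet-\Gamma_a .$$

We call a smooth function or kernel *rapid* if all its derivatives decay exponentially at infinity. A rapid kernel defines a trace class operator. It is *negligible* if its bounds carry an extra factor $e^{-ct}$. We use the same word for any operator of trace norm $O(e^{-ct})$.

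**Lemma 1.** *$E_\infty$ is a convolution with a rapid function. The kernel $K_{\rm on}=E_{\rm on}-\chi E_\infty$ is rapid, and $K_{\rm off}=E_{\rm off}-\chi(t-\cdot)E_\infty$ is the translate by $t$ of a fixed rapid kernel. Moreover, with a negligible kernel $Z_t$,*

$$E_t=E_{\rm on}+E_{\rm off}-E_\infty+Z_t=\chi_tE_\infty+K_{\rm on}+K_{\rm off}+Z_t.\tag{3.2}$$

**Lemma 2.** *For $s\in[0,1]$, the operators $1+sME_\bullet$ are invertible on $L^2$, and*

$$R_\bullet=(1+sME_\bullet)^{-1}M$$

*are bounded uniformly in $s$ and $t$. The convolution kernel of $R_\infty$ satisfies $\int e^{c|x|}|R_\infty(x)|\,dx\le C$.*

The proofs are in Appendices A and B. We fix the logarithm of the Fredholm determinant [14] by

$$\ln\det(1+ME_t)=\int_0^1{\rm tr}(R_tE_t)\,ds.\tag{3.3}$$

Finally, define a constant vector $z$ and two rapid functions $v,w$ by

$$z=bm-u,\qquad v=(T_t^\top-1)\,a^{-1}(h-u),\qquad w=v-E_tz .$$

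### 3.2 Exact result

**Theorem 1.** *As $L\to\infty$, the laws $\mathbb P_{t,L}$ converge weakly to a probability measure $\mathbb P_t$. Its generating function is finite on $\mathcal T$, where*

$$\ln F_t=-\tfrac12\ln\det(1+ME_t)-\langle z,v\rangle+\tfrac12\langle z,E_tz\rangle-\tfrac12\langle w,(1+ME_t)^{-1}Mw\rangle.\tag{3.4}$$

*Proof.* **The circle.** Let $E_{t,\ell}$ be defined like $E_t$, but on the circle. With $A=T_t-1$ we have $E_t=A^\top\Gamma_a+\Gamma_aA+A^\top\Gamma_aA$. The first two terms have the same plane-wave matrix elements on the circle as on the line. In the third, the periodic images of the kernel of $\Gamma_a$ add a smooth kernel of size $O(e^{-c\ell})$. Hence

$$\hat E_{t,\ell}(k,k')-\hat E_t(k,k')=O\big(e^{-c\ell}(1+|k|+|k'|)^{-n}\big)\quad\text{for all }n,\tag{3.5}$$

and $\hat E_t$ is a Schwartz function by Lemma 1.

The mean of $k\,\tilde\alpha_{ki}^\dagger\tilde\alpha_{ki}$ differs from its thermal value by a diagonal element of $\hat E_{t,\ell}/\ell$, taken at $a=\beta$, and by a zero-mode term quadratic in the Fourier coefficients of $A^\top$ applied to constants. Both decrease rapidly in $k$. So $\tilde H_i$ has a finite mean. Since the initial state is faithful, $\tilde H_i$ is a self-adjoint operator.

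**Gaussian integration.** Take real $u$ and $0<b_i<\beta_i$. Let $\tilde H^\Lambda$ keep only the modes $k\le\Lambda$. For one oscillator and $y>0$,

$$e^{-y\alpha^\dagger\alpha}=\frac1{1-e^{-y}}\int\frac{d^2\zeta}\pi\,e^{-\frac12|\zeta|^2\coth(y/2)}\,e^{\zeta\alpha^\dagger-\bar\zeta\alpha}.$$

Combining this with the Gaussian Fourier transform for the zero modes gives

$$e^{-b\cdot\tilde H^\Lambda+u\cdot\tilde p}=C_1\int d\varphi\;e^{-\frac12\langle\varphi,\Gamma_b\varphi\rangle-i\langle b^{-1}u,\varphi\rangle}\,e^{ij(T_t\varphi)}.\tag{3.6}$$

The integral is over real trigonometric polynomials with frequencies at most $\Lambda$, and $C_1$ does not depend on $T_t$.

Poisson resummation over the integer charges gives

$${\rm tr}\big(e^{-a\cdot H+(h-u)\cdot p}e^{ij(\psi)}\big)=C_2\sum_{n\in\mathbb Z^N}e^{\frac\ell2\mu_n\cdot a\mu_n}\,e^{-\frac12\langle\psi,\Gamma_a\psi\rangle+i\langle\mu_n,\psi\rangle},\tag{3.7}$$

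where $\mu_n=a^{-1}(h_n-u)$ and $h_n=h+2\pi i\kappa n$. The sum of the absolute values is bounded uniformly in real $\psi$, so we may integrate term by term.

The $n$-th integral is proportional to $(\det G)^{-1/2}e^{-\frac12\langle d,G^{-1}d\rangle}$, where

$$G=\Gamma_b+T_t^\top\Gamma_aT_t=M^{-1}+E_{t,\ell},\qquad d=T_t^\top\mu_n-b^{-1}u,$$

both restricted to frequencies at most $\Lambda$. Define $z,v,w$ with $h_n$ in place of $h$, so that $z=b\beta^{-1}h_n-u$. Then $d=M^{-1}z+v=Gz+w$, whence

$$\langle d,G^{-1}d\rangle-\langle z,M^{-1}z\rangle=2\langle z,v\rangle-\langle z,E_{t,\ell}z\rangle+\langle w,G^{-1}w\rangle.\tag{3.8}$$

Divide by the same trace with $T_t$ replaced by $1$. As $\Lambda\to\infty$, the quotient tends to (2.4) by monotone convergence. We obtain

$$F_{t,L}=\lim_{\Lambda\to\infty}\frac{\sum_n\varpi_n\,\Phi_{\ell,\Lambda}(h_n)}{\sum_n\varpi_n},\qquad\varpi_n=e^{\frac\ell2h_n\cdot\beta^{-1}h_n}.\tag{3.9}$$

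Here $\ln\Phi_{\ell,\Lambda}$ is the right-hand side of (3.4) on the circle, with $M$ cut off at $\Lambda$.

**The limits.** Since $G\ge\Gamma_b\ge1/\max b_i$, the function $\ln\Phi_{\ell,\Lambda}(h)$ is a quadratic polynomial in $h$ whose coefficients are bounded uniformly in $\ell$ and $\Lambda$. On the other hand, $|\varpi_n/\varpi_0|\le e^{-c\ell|n|^2}$. For large $\ell$ we may therefore remove $\Lambda$ term by term, and the terms with $n\ne0$ vanish as $\ell\to\infty$.

By (3.5), each term of the Fredholm series of $\det(1+ME_{t,\ell})$ is a Riemann sum converging to its analogue on the line. Hadamard's inequality dominates the series. The same holds after adding the rank-one operator $w\langle w,\cdot\rangle$ to $E_{t,\ell}$, which multiplies the determinant by $1+\langle w,G^{-1}w\rangle$. The other two terms of (3.4) converge directly. Thus $F_{t,L}$ converges to the exponential of (3.4) on a real open set.

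By the continuity theorem for Laplace transforms, $\mathbb P_{t,L}$ converges vaguely to a measure $\mathbb P_t$, of mass at most one, with this transform. By Lemma 2, expression (3.4) is continuous on $\mathcal T$ and analytic in its interior. Fatou's lemma shows that the transform is finite at the real boundary points of $\mathcal T$. Analytic continuation and dominated convergence then extend (3.4) to all of $\mathcal T$.

At the origin, $M=0$ and $z=0$, so $F_t=1$. No mass is lost, and the convergence is weak. ∎

For $b=0$, formula (3.4) reduces to $\langle m,\psi\rangle+\frac12\langle\psi,\Gamma_\beta\psi\rangle$ with $\psi=(T_t-1)u$. This is the expected Gaussian law of the charges.

## 4 Long-time asymptotics

With $\hat h=h-u+O^\top u$, define

$$f(b,u)=\tfrac12\,\hat h\cdot(a+O^\top bO)^{-1}\hat h-\tfrac12\,h\cdot\beta^{-1}h-\int_0^\infty\frac{dk}{2\pi}\,\ln\frac{\det\big(1-e^{-kb}Oe^{-ka}O^\top\big)}{\det\big(1-e^{-k\beta}\big)}.\tag{4.1}$$

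On $\mathcal T$ the matrices subtracted from $1$ are strict contractions, and the logarithms are defined by their power series. For symmetric $O$, $b=-i\lambda$ and $u=i\kappa\nu$, this is the function $f(\nu,\lambda)$ of [1, Sec. 10.4].

**Theorem 2.** *For every switching there are functions $g_{\rm on}$ and $g_{\rm off}$ on $\mathcal T$, depending respectively on $B_{\rm on}$ and $B_{\rm off}$ but not on the other, such that*

$$\ln F_t(b,u)=t\,f(b,u)+g_{\rm on}(b,u)+g_{\rm off}(b,u)+O(e^{-ct})$$

*uniformly on compact subsets of $\mathcal T$. The sum $g=g_{\rm on}+g_{\rm off}$ is continuous and vanishes at the origin.*

This is a theorem of strong Szegő type. As for block Toeplitz determinants [15], and for the welding problem of [6], it rests on gluing the solutions of two one-ended problems. In the proof, $\simeq$ means equality up to $O(e^{-ct})$ and up to two $t$-independent terms, each determined by one end.

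### 4.1 Decoupling of the two ends

Call a kernel *left* if all its derivatives are $O(e^{-c|x-y|-c\max(x,0)})$. Call it *right* if the same holds with $\max(-x,0)$. Put

$$X_{\rm on}=s(E_\infty-E_{\rm on}),\qquad X_{\rm off}=s(E_\infty-E_{\rm off}).$$

By Lemma 1, $X_{\rm on}$ is left and $E_{\rm on}$ is right. With the origin moved to $t$, $X_{\rm off}$ is right and $E_{\rm off}$ is left.

If $A$ is left and $A'$ is right, then $AR_\infty A'$ and $A'R_\infty A$ are rapid. They become negligible when $A'$ is translated by $t$. Indeed, derivatives fall on $A$ and $A'$, the kernel of $R_\infty$ decays exponentially, and

$$|x-y|+\max(x,0)+\max(t-y,0)\ge\tfrac14(t+|x|+|y|).$$

In particular, $X_{\rm on}R_\infty X_{\rm off}$ and $X_{\rm off}R_\infty X_{\rm on}$ are negligible.

The resolvent identities read

$$R_{\rm on}-R_\infty=R_\infty X_{\rm on}R_{\rm on}=R_{\rm on}X_{\rm on}R_\infty,$$

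and likewise for the other end. Let $R'=R_{\rm on}+R_{\rm off}-R_\infty$. If all ${\rm Re}\,b_i>0$, then $R_t^{-1}=R_\infty^{-1}-X_{\rm on}-X_{\rm off}+sZ_t$ by (3.2). Computing $R_t^{-1}R'$ gives

$$R_t-R'=R_t\big(X_{\rm off}R_\infty X_{\rm on}R_{\rm on}+X_{\rm on}R_\infty X_{\rm off}R_{\rm off}-sZ_tR'\big).\tag{4.2}$$

This identity extends to $\mathcal T$ by continuity. By Lemma 2, its right-hand side is negligible.

### 4.2 The determinant

By (4.2),

$${\rm tr}(R_tE_t)={\rm tr}(R_\infty E_t)+{\rm tr}(R_{\rm on}X_{\rm on}R_\infty E_t)+{\rm tr}(R_{\rm off}X_{\rm off}R_\infty E_t)+O(e^{-ct}).$$

Up to negligible terms, $E_t-E_{\rm on}$ is a right kernel translated by $t$. So in the second trace we may replace $X_{\rm on}R_\infty E_t$ by $X_{\rm on}R_\infty E_{\rm on}$, which is rapid and independent of $t$. The third trace is treated in the same way.

In the first trace, (3.2) leaves ${\rm tr}(R_\infty\chi_tE_\infty)$ and the constants ${\rm tr}(R_\infty K_{\rm on})$ and ${\rm tr}(R_\infty K_{\rm off})$. Since $\int\chi_t=t$, we conclude that

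$$\ln\det(1+ME_t)\simeq t\int_0^1ds\int_{\mathbb R}\frac{dk}{2\pi}\,{\rm tr}\big(R_\infty(k)E_\infty(k)\big).\tag{4.3}$$

Here and below, the arguments $k$ and $0$ refer to Fourier symbols.

### 4.3 The remaining terms

Now take $s=1$. Each of $v$, $E_tz$ and $w$ is the sum of four pieces: $\chi_t$ times a constant, a fixed rapid function, the translate by $t$ of another one, and a negligible function. The constants are

$$v_\infty=(O-1)a^{-1}(h-u),\qquad E_\infty(0)z,\qquad w_\infty=v_\infty-E_\infty(0)z .$$

Together with the exponential decay of the kernel of $R_\infty$, this gives

$$\langle z,v\rangle\simeq t\,z\cdot v_\infty,\qquad\langle z,E_tz\rangle\simeq t\,z\cdot E_\infty(0)z,\qquad\langle w,R_\infty w\rangle\simeq t\,w_\infty\cdot R_\infty(0)w_\infty.\tag{4.4}$$

Since $\|w\|^2=O(t)$, we may replace $R_t$ by $R'$ in $\langle w,R_tw\rangle$. Put $\xi=R_\infty w$. The operators $R_\infty$ and $X_{\rm on}$ equal their transposes, so

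$$\langle w,(R_{\rm on}-R_\infty)w\rangle=\langle\xi,X_{\rm on}\xi\rangle+\langle X_{\rm on}\xi,R_{\rm on}X_{\rm on}\xi\rangle .$$

The function $\xi$ is bounded, and on $x<t/2$ it differs from a $t$-independent function by $O(e^{-ct})$. As $X_{\rm on}$ is left, $X_{\rm on}\xi$ converges exponentially fast in $L^1\cap L^2$ to an exponentially decaying function. Both terms therefore converge exponentially fast. The other end is identical, and so $\langle w,R_tw\rangle\simeq\langle w,R_\infty w\rangle$.

### 4.4 The coefficient of $t$

It remains to identify the coefficient of $t$ with (4.1). Both are continuous on $\mathcal T$ and analytic inside, so we may take real $u$ and $0<b_i<\beta_i$.

The $s$-integral in (4.3) is then the logarithm of

$$\frac{\det(\gamma_b+O\gamma_aO^\top)}{\det(\gamma_b+\gamma_a)}=\frac{\det(1-e^{-|k|b}Oe^{-|k|a}O^\top)}{\det(1-e^{-|k|\beta})}.$$

The equality follows from the matrix identity

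$$\frac{1+Y}{1-Y}+\frac{1+Y'}{1-Y'}=2(1-Y)^{-1}(1-YY')(1-Y')^{-1}.$$

This produces the integral in (4.1).

Next, read (3.8) backwards for constant vectors. With $\mu=a^{-1}(h-u)$, it shows that the terms (4.4) contribute $-\frac12(q_O-q_1)$, where

$$q_O=(O\mu-b^{-1}u)\cdot(b^{-1}+Oa^{-1}O^\top)^{-1}(O\mu-b^{-1}u).$$

Completing the square gives

$$q_O=\mu\cdot a\mu+u\cdot b^{-1}u-\hat h\cdot(a+O^\top bO)^{-1}\hat h,$$

which yields the first two terms of (4.1).

Finally, $g$ is a locally uniform limit of the continuous functions $\ln F_t-tf$, all of which vanish at the origin. This completes the proof of Theorem 2. ∎

## 5 Large deviations and fluctuation relation

### 5.1 Typical fluctuations

Let $\mathbf 1=(1,\dots,1)$. Formula (4.1) has the invariance

$$f(b+s\mathbf 1,u)=f(b,u).\tag{5.1}$$

It follows that $f$ extends analytically to a neighbourhood of the origin.

Evaluate Theorem 2 at imaginary arguments of order $t^{-1/2}$. Lévy's theorem shows that $(-\Delta e,\Delta p)$ obeys a central limit theorem with mean $t\nabla f(0)$ and covariance $t\nabla^2f(0)$. The mean energy currents are

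$$J_i=\tfrac12\big((Om)_i^2-m_i^2\big)+\frac\pi{12}\Big(\sum_nO_{in}^2\beta_n^{-2}-\beta_i^{-2}\Big),$$

in agreement with the steady state of [1,7].

Let $W=\sum_i\Delta e_i$ be the total energy supplied to the wires, which we call the switching work. By (5.1),

$$\mathbb E\,e^{i\theta W}\longrightarrow e^{g(-i\theta\mathbf 1,0)}.$$

The limit is continuous in $\theta$, so $W$ converges in law without any rescaling.

### 5.2 Large deviation principle

Assume that $O_{in}\ne0$ for all $i\ne n$. This holds for the nontrivial two-wire junctions and for all the diagonal branes of [1, Sec. 12]. Let

$$\mathcal D=\{b\in\mathbb R^N:\ b_i-b_n<\beta_i\ \text{ for all }i\ne n\}.$$

This is the union of the translates along $\mathbf 1$ of the box $0<b_i<\beta_i$. Thus (5.1) defines $f$ as a smooth function on $\mathcal D\times\mathbb R^N$. Put

$$I(x,y)=\sup_{b\in\mathcal D,\ u\in\mathbb R^N}\big(-b\cdot x+u\cdot y-f(b,u)\big).$$

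**Theorem 3.** *Let $\eta_t\to\infty$ with $\eta_t/t\to0$. Then $\mathbb P_t(|W|\le\eta_t)\to1$. Conditionally on this event, $(\Delta e,\Delta p)/t$ satisfies the large deviation principle with speed $t$ and good rate function $I$. Moreover,*

$$I_{O^\top}(-x,-y)=I_O(x,y)+\beta\cdot x-h\cdot y.\tag{5.2}$$

*Proof.* The first claim follows from the convergence in law of $W$.

Let $b\in\mathcal D$, and write $b=b'+s\mathbf 1$ with $b'$ in the open box. On the event $|W|\le\eta_t$, replacing $b$ by $b'$ changes $e^{-b\cdot\Delta e}$ by a factor $e^{o(t)}$.

Under the law tilted by $e^{-b'\cdot\Delta e+u\cdot\Delta p}$, the mean of $e^{\pm\epsilon W}$ is

$$F_t(b'\mp\epsilon\mathbf 1,u)/F_t(b',u).$$

For small $\epsilon$ this is bounded, by Theorem 2 and (5.1). The event therefore has tilted probability tending to one. Hence $t^{-1}$ times the logarithm of the conditional generating function converges to $f$ on $\mathcal D\times\mathbb R^N$.

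To study the boundary of $\mathcal D$, use $-\ln\det(1-YY^\top)\ge{\rm tr}\,YY^\top$ for the contraction $Y=e^{-kb/2}Oe^{-ka/2}$. The first term of (4.1) is nonnegative, so

$$f(b,u)\ge\frac1{2\pi}\sum_{i\ne n}\frac{O_{ni}^2}{\beta_i-b_i+b_n}-C .$$

Thus $f\to+\infty$ at the boundary. By convexity along rays from the origin, the limit is $+\infty$ whenever $b\notin\mathcal D$.

The limit is therefore lower semicontinuous, finite near the origin, differentiable in its domain and steep. These are the hypotheses of the Gärtner–Ellis theorem [16, Thm. 2.3.6], which gives the large deviation principle.

Under $(b,u,O)\mapsto(\beta-b,h-u,O^\top)$, the set $\mathcal D$ and the determinant in (4.1) are unchanged. The vector $\hat h$ becomes $O\hat h$, and $a+O^\top bO$ is conjugated by $O$. So $f$ is invariant, as noted in [1] for symmetric $O$. The Legendre transform of this symmetry is (5.2). ∎

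### 5.3 Role of the condition on the work

It is known that ultraviolet properties of a coupling can produce heavy tails in two-time measurements of heat [17]. Here such tails are forced by the fact that the switching starts at a finite time.

**Proposition 4.** *Let $O$ be any orthogonal matrix. Suppose that $(Om)_i\ne m_i$, or that $O_{in}\ne0$ for some $n$ with $\beta_n\ne\beta_i$. Then, for every switching and every real $x$,*

$$\lim_{t\to\infty}t^{-1}\ln\mathbb P_t(\Delta e_i\ge xt)=0 .$$

*Proof.* Take a real $\varphi$ supported in $(0,\delta)$, with only the $i$-th component nonzero. By (3.7), the mean of $e^{i\tilde j(\tau_s\varphi)}$ converges as $L\to\infty$ to

$$\Psi(s)=\exp\big(i\langle m,T_t\tau_s\varphi\rangle-\tfrac12\langle T_t\tau_s\varphi,\Gamma_\beta T_t\tau_s\varphi\rangle\big).$$

This continuous function does not depend on $t$ for $s\le\delta$, and it equals a constant $\Psi_-$ for $s\le-2\delta$.

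We may choose $\varphi$ so that $\Psi(\delta)\ne\Psi_-$. Under the first hypothesis, take $\int\varphi$ small and nonzero. Under the second, the symbol $\sum_nO_{in}^2\gamma_{\beta_n}-\gamma_{\beta_i}$ is nonzero and decays exponentially. Its kernel is thus real analytic and cannot vanish on $(-\delta,\delta)$. Let $s_0$ be the infimum of the points where $\Psi\ne\Psi_-$.

For finite $L$,

$$e^{i\tilde j(\tau_s\varphi)}=e^{is\tilde H_i}e^{i\tilde j(\varphi)}e^{-is\tilde H_i}.$$

Fix $U>0$. Decompose the initial state into joint eigenvectors of $(H,p)$. Project each of them, with $H_i=e$, on the spectral subspace $|\tilde H_i-e|<U$. The mean then becomes an entire function of $s$ bounded by $e^{2U|{\rm Im}\,s|}$. By the Cauchy–Schwarz inequality, it changes on the real axis by at most $2\,\mathbb P_{t,L}(|\Delta e_i|\ge U)^{1/2}$.

Let $L\to\infty$ along a subsequence, using Montel's theorem. We obtain an entire function $\Psi^U$ with the same growth bound, such that on the real axis

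$$|\Psi^U-\Psi|\le2\sqrt{p_U},\qquad p_U=\mathbb P_t(|\Delta e_i|\ge U).$$

On the unit disc centred at $s_0$ we have $|\Psi^U-\Psi_-|\le2e^{2U}$. On the slit $[s_0-1,s_0]$ the same function is bounded by $2\sqrt{p_U}$. The two-constants theorem [18] gives

$$|\Psi(s_0+\rho)-\Psi_-|\le4\,p_U^{\omega/2}\,e^{2U(1-\omega)},$$

where $\omega=1-\frac4\pi\arctan\sqrt\rho$ is the harmonic measure of the slit seen from $s_0+\rho$.

There are arbitrarily small $\rho>0$ for which the left-hand side is nonzero and independent of $t$. Hence, for every $\epsilon>0$,

$$\mathbb P_t(|\Delta e_i|\ge U)\ge c_\epsilon\,e^{-\epsilon U}\qquad\text{for all } t \text{ and } U .$$

On the other hand, Theorem 2 and Chebyshev's inequality give $\mathbb P_t(\Delta e_i\le-U)\le e^{Ct-\beta_iU/2}$. Taking $U=xt$ proves the claim for large $x$. Monotonicity in $x$ gives the rest. ∎

## 6 Example: two wires

For the charge-conserving junction of two wires, the energy transmission coefficient is

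$$\mathsf T=O_{12}^2=\frac{4r_1^2r_2^2}{(r_1^2+r_2^2)^2}.$$

Take $V=0$ and $u=0$. Write $b=b_1-b_2$ and $n_i=(e^{\beta_ik}-1)^{-1}$. Then (4.1) becomes

$$f=-\int_0^\infty\frac{dk}{2\pi}\ln\Big(1-\mathsf T\big[n_1(1+n_2)(e^{bk}-1)+n_2(1+n_1)(e^{-bk}-1)\big]\Big)$$

for $-\beta_2<b<\beta_1$. This is the formula of [11] with constant transmission. For $\mathsf T=1$ it gives the result of [2],

$$f=\frac\pi{12}\Big(\frac1{\beta_1-b}-\frac1{\beta_1}+\frac1{\beta_2+b}-\frac1{\beta_2}\Big).$$

By Theorem 3 and the contraction principle, the rate functions plotted in [1, Sec. 12.1] govern $\Delta e_1/t$ for semi-infinite wires, conditionally on $|W|\le\eta_t$. Without that condition, and for $\beta_1\ne\beta_2$, Proposition 4 shows that their branch $x>J_1$ must be replaced by zero.

## 7 Conclusions

For junctions with reflection and transmission, the joint FCS of charge and heat has a thermodynamic limit at each finite time. Its long-time rate is the one obtained in [1] by setting $t=2L$. The switching enters only through two additive constants and an exponentially small remainder. The Legendre transform of the rate is a true large deviation rate function once the rare histories with switching work of order $t$ are excluded.

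Three questions are not answered here. We kept the switching time $\delta$ fixed, and did not determine how fast it may tend to zero as $t\to\infty$. We did not find the unconditioned joint rate function away from the plane $\sum_ix_i=0$. Finally, the method uses the linearity of the switching and of the junction, so it does not cover the nonabelian boundary conditions mentioned in [1].

## Appendix A

We prove Lemma 1. The symbol of $E_\infty$ is $O\gamma_aO^\top-\gamma_a$. It is analytic in a strip, and it decays exponentially there because the scalar leading term $|k|/2$ cancels. Its kernel is therefore rapid.

The operator $\Gamma_a-|D|/2$ is a convolution with a smooth function. So (S2) implies that $E_t$ has a smooth kernel. By locality, so do $E_{\rm on}$ and $E_{\rm off}$.

Away from the origin, the kernel of $\Gamma_a$ is $-\frac\pi{2a^2}\sinh^{-2}(\pi x/a)$. For ${\rm Re}\,a>0$ it decays exponentially with all its derivatives. The kernel of $E_{\rm on}$ is obtained by applying $T_{\rm on}^\top$ in each variable and subtracting the original kernel. Hence it decays exponentially in $|x-y|$, with all its derivatives.

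For $x,y>\delta$ this kernel equals that of $E_\infty$, and for $x,y<-\delta$ it vanishes. In both regions $K_{\rm on}=0$. Everywhere else, $|x|+|y|\le|x-y|+2\delta$. Thus $K_{\rm on}$ is rapid. The argument for $K_{\rm off}$ is the same.

Finally, $T_t=O^\top+A_{\rm on}+A_{\rm off}$ with $A_\bullet=T_\bullet-O^\top$. The kernels of $A_{\rm on}$ and $A_{\rm off}$ are supported in $(-\infty,\delta]^2$ and $[t-\delta,\infty)^2$, respectively. Expanding $T_t^\top\Gamma_aT_t$ gives (3.2) with

$$Z_t=A_{\rm on}^\top\Gamma_aA_{\rm off}+A_{\rm off}^\top\Gamma_aA_{\rm on}.$$

Only the kernel of $\Gamma_a$ between the two half-lines enters, so $Z_t$ is negligible. ∎

## Appendix B

We prove Lemma 2. Let $T$ be any of the four operators $T_\bullet$. We first show that, uniformly in $t$,

$$\|\varphi\|_{L^2}\le C\|T\varphi\|_{H^{1/2}}.\tag{B.1}$$

Outside the switching windows, $|T\varphi|=|\varphi|$ pointwise. Consider the window $(-\delta,\delta)$ and a test function $\psi$ supported in it. Choose $\psi_0$ supported in $(\delta,2\delta)$ with $\int\psi_0=\int\psi$ and $\|\psi_0\|\le C\|\psi\|$. Let $\zeta$ be the compactly supported primitive of $\psi-\psi_0$, so that $\|\zeta\|_{H^1}\le C\|\psi\|$.

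By Lemma 1 with $a=\mathbf 1$, the operator $T$ is uniformly bounded on $H^{1/2}$. Then (S1) gives

$$|\langle\varphi,\psi\rangle|=|\sigma(T\varphi,T\zeta)+\langle\varphi,\psi_0\rangle|\le C\|T\varphi\|_{H^{1/2}}\|\psi\| .$$

The other window is treated in the same way, which proves (B.1).

For $x>0$ we have ${\rm Re}\coth(x+iy)\ge\tanh x$. Hence ${\rm Re}\,\gamma_a(k)\ge c(1+|k|)$, and ${\rm Re}\,\gamma_b\ge0$ when ${\rm Re}\,b>0$. In the interior of $\mathcal T$, consider the closed operator

$$G=M^{-1}+sE_\bullet=\Gamma_b+(1-s)\Gamma_a+sT^\top\Gamma_aT$$

with domain $H^1$. Since $T$ is real, (B.1) gives

$${\rm Re}\langle\bar\varphi,G\varphi\rangle\ge c\|\varphi\|^2 .$$

The same bound holds for the adjoint of $G$. Thus $R_\bullet=G^{-1}$ exists and has norm at most $1/c$, and $(1+sME_\bullet)^{-1}=1-sR_\bullet E_\bullet$.

The constant $c$ involves only $a$, so it stays positive as ${\rm Re}\,b_i\to0$. The operators $M$ and $E_\bullet$ are norm continuous on $\mathcal T$. Invertibility and the bounds therefore persist on the boundary.

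In particular, the matrix $1+sM(k)E_\infty(k)$ has a uniformly bounded inverse for real $k$. It is analytic in a strip and tends to $1$ at infinity there, so the inverse remains bounded in a thinner strip. In that strip, $R_\infty(k)=O((1+|k|)^{-1})$. The Paley–Wiener theorem gives $e^{c|x|}R_\infty(x)\in L^2$, and decreasing $c$ gives the $L^1$ bound. ∎

## References

[1] K. Gawędzki, C. Tauber, *Nonequilibrium transport through quantum-wire junctions and boundary defects for free massless bosonic fields*, arXiv:1501.07433.

[2] D. Bernard, B. Doyon, *Energy flow in non-equilibrium conformal field theory*, J. Phys. A **45** (2012), 362001.

[3] D. Bernard, B. Doyon, *Non-equilibrium steady-states in conformal field theory*, arXiv:1302.3125.

[4] B. Doyon, M. Hoogeveen, D. Bernard, *Energy flow and fluctuations in non-equilibrium conformal field theory on star graphs*, J. Stat. Mech. (2014), P03002.

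[5] K. Gawędzki, K. K. Kozlowski, *Full counting statistics of energy transfers in inhomogeneous nonequilibrium states of (1+1)D CFT*, arXiv:1906.04276.

[6] K. K. Kozlowski, K. Gawędzki, *Large deviations of energy transfers in nonequilibrium CFT and asymptotics of non-local Riemann–Hilbert problems*, arXiv:2007.14737.

[7] M. Mintchev, P. Sorba, *Luttinger liquid in non-equilibrium steady state*, J. Phys. A **46** (2013), 095006.

[8] M. Meineri, J. Penedones, A. Rousset, *Colliders and conformal interfaces*, arXiv:1904.10974.

[9] Y. Furuta, Y. Kusuki, T. Onagi, Y. Tang, *Energy and charge transmission at conformal interfaces: relations and bounds*, arXiv:2611.27002.

[10] I. Klich, *Full counting statistics: an elementary derivation of Levitov's formula*, in *Quantum Noise in Mesoscopic Physics*, ed. Yu. V. Nazarov (2003), 397–402.

[11] K. Saito, A. Dhar, *Fluctuation theorem in quantum heat conduction*, Phys. Rev. Lett. **99** (2007), 180601.

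[12] B. K. Agarwalla, B. Li, J.-S. Wang, *Counting statistics of heat transport in harmonic junctions – transient and steady states*, arXiv:1111.6182.

[13] T. Benoist, A. Panati, Y. Pautrat, *Heat conservation and fluctuations between quantum reservoirs in the two-time measurement picture*, arXiv:1810.09999.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS 2005.

[15] H. Widom, *Asymptotic behavior of block Toeplitz matrices and determinants II*, Adv. Math. **21** (1976), 1–29.

[16] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer 1998.

[17] T. Benoist, A. Panati, R. Raquépas, *Control of fluctuations and heavy tails for heat variation in the two-time measurement framework*, arXiv:1802.02073.

[18] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press 1995, Sec. 4.3.
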